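\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\Ex}{\mathbb{E}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}

\title{OPTIMAL RATES FOR MEASURING MATTER DENSITY AND CP VIOLATION
WITHOUT AN EARTH MODEL}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Minakata proposed making the discovery of leptonic CP violation robust by
measuring the matter effect {\em in situ}. Existing forecasts for that
measurement fix the shape of the density profile up to a few parameters.
I remove this assumption and find the best possible rates of convergence, for
exact three-flavor oscillations in an arbitrary bounded profile with $N$ events
above an energy threshold.
(1) The mean matter potential can be measured with error of order
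$(\log\log N/\log N)^2$, uniformly in the CP phase, and no experiment has a
better worst-case rate.
(2) The same rate is optimal for the Jarlskog invariant if a CP-conserving
non-standard $\mu$--$\tau$ interaction is present.
(3) With standard interactions and a baseline below half the refraction length,
the Jarlskog invariant can be measured with error $N^{-1/2+o(1)}$, although the
mean density cannot.
The logarithmic lower bounds come from explicit pairs of layered profiles, and
hold to all orders in the matter effect.
\end{abstract}

\section{Can a beam measure the matter it has crossed?}

The MSW effect \cite{MSW} produces a neutrino--antineutrino asymmetry even when
CP is conserved. Minakata \cite{Minakata} asked whether a discovery of CP
violation would survive our ignorance of that effect. He named two sources of
ignorance, the earth's density and non-standard interactions, and proposed
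measuring the matter effect within the same experiment. For a neutrino factory
at 7500 km and $\sin^22\theta_{13}=0.1$, the forecast $1\sigma$ error on the
density was 0.43\% \cite{MU}. Gandhi and Winter obtained 0.24\% with two
detectors \cite{GW}. Later studies treat DUNE \cite{KP} and T2HK(K) \cite{KMPP}.

These analyses fit a constant density, or a few scale factors multiplying a
given profile. They therefore rely on a model of the earth. Two difficulties
noted in \cite{Minakata} are related to this. The density is measured along one
path and needed along another, and the fitted density exceeds the true mean by
about 5\% \cite{GW}. Recent simulations also find that a wrong shape biases the
CP phase at very long baselines \cite{PK}.

The shape can be fitted too, using Fourier modes \cite{OS} or layers \cite{OW},
or by perturbative inversion at low energy \cite{ATV,Asaka}. Small fluctuations
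much shorter than the oscillation length are known to be unresolved \cite{OW}.
Matter near the ends of the path is known to have little weight
\cite{GW,Asaka}. On the CP side, matter-induced T violation was estimated in
\cite{AHLO}. Schwetz and Segarra \cite{SS} gave a test of T violation that
allows very general new physics, for constant or nearly constant density.

To my knowledge, none of this work determines how the attainable error falls
with exposure when the profile is an unknown function. I answer that question
here, with matching upper and lower bounds. Only one trajectory is used, and
there is no expansion in $\theta_{13}$, in $\Delta m^2_{21}$ or in the density.

\section{What is to be measured, and how well?}

Put $z=1/2E$. Propagation over $0\le x\le L$ is governed by
\begin{equation}
H(x)=zM+V(x)Y,\qquad
M=U\,{\rm diag}(\lambda_1,\lambda_2,\lambda_3)\,U^\dagger,\qquad
Y=\begin{pmatrix}1&0&0\\0&0&\varepsilon\\0&\varepsilon&0\end{pmatrix},
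\end{equation}
where $\lambda_k=m_k^2$ and $V=c_{MSW}\sqrt2\,G_FN_e$. The real constant
$\varepsilon$ vanishes for standard interactions. Let $S(z)$ be the evolution
matrix and $P_{\alpha\beta}(z)=|S_{\beta\alpha}(z)|^2$. The antineutrino
Hamiltonian is $zM^*-VY$, with evolution matrix $S(-z)^*$. Negative $z$
therefore describes antineutrinos, and an energy threshold means $|z|\le Z$.

The two quantities of interest are the mean potential and the Jarlskog
invariant \cite{J},
\begin{equation}
\bar V=\frac1L\int_0^LV\,dx,\qquad
J=\frac{\im(M_{e\mu}M_{\mu\tau}M_{\tau e})}
{\Delta m^2_{21}\Delta m^2_{31}\Delta m^2_{32}} .
\end{equation}
Measuring $\bar V$ gives the mean electron density if $c_{MSW}=1$. It gives
$c_{MSW}$ if the column density is known. My assumptions are the following.

\begin{itemize}
\item {\em Matter.} $V$ is any measurable function with $|V(x)-V_0|\le K$,
where $0<K\le V_0$.

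\item {\em Mixing.} The distinct eigenvalues $\lambda_k$ and the numbers
$u_k=|U_{ek}|^2>0$ are known and take their measured values. Either ordering is
allowed. The labels $h$ and $l$ denote the heaviest and lightest states, and
$u_h\ne u_l$. Otherwise $M$ is unknown, subject to $|U_{\mu k}|\ge1/5$. For the
measured angles this inequality is strict for every $\delta$, including the
CP-conserving values.

\item {\em Data.} There are $N$ independent events, half from a $\nu_e$ beam
and half from a $\nu_\mu$ beam. In each beam, $z$ has a known probability
density $f$ on $[-Z,Z]$, bounded below on some interval. The final flavor is
recorded. The energy may be smeared: the detector reports $z'=\zeta z$, where
$\zeta$ is independent and has a known law on a compact subset of $(0,\infty)$.
\end{itemize}

The best guaranteed accuracy for a quantity $X$ is the minimax error
\[
R_N(X)=\inf_{\hat X}\ \sup_{M,V}\ \Ex|\hat X-X| ,
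\]
where $\hat X$ ranges over all functions of the data. Below, $c$ and $C$ are
positive constants that may change from line to line. They depend on the fixed
setting, but not on $N$ or on the unknown $M$ and $V$.

\begin{theorem}
Let $r_N=(\log\log N/\log N)^2$. For all sufficiently large $N$:
\begin{itemize}
\item[(a)] If $\varepsilon=0$ and $|u_h-u_l|KL<\pi$, then
$\ c\,r_N\le R_N(\bar V)\le C\,r_N$.
\item[(b)] If $\varepsilon\ne0$, then $\ c\,r_N\le R_N(J)\le C\,r_N$.
\item[(c)] If $\varepsilon=0$ and $(V_0+K)L<\pi$, then
$\ cN^{-1/2}\le R_N(J)\le N^{-1/2+C/\log\log N}$.
\end{itemize}
The lower bounds hold for every experiment with $N$ events and $|z|\le Z$, even
with perfect resolution and an adaptive choice of energy, polarity and initial
flavor. The lower bound in (a) holds even if $M$ is known and the profile is
known to be symmetric about its midpoint.
\end{theorem}

The condition in (a) only removes a $2\pi$ phase ambiguity. For the normal
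ordering at 7500 km it allows $K=0.7\,V_0$. The condition in (c) allows
$K=V_0$ at DUNE and $K=0.5\,V_0$ at 3000 km.

\section{How can one do without an earth model?}

This section proves the upper bounds in (a) and (b).

\subsection{Which part of the spectrum?}

As a function of $z$, a probability consists of sharp lines at the vacuum
frequencies and a continuum generated by matter. The lines carry the matter
phases familiar from low-energy perturbation theory \cite{IS}. The point I need
is that the continuum is uniformly bounded. Set $T=(\lambda_h-\lambda_l)L$.

\begin{lemma}\label{lines}
Let $H=zM+W(x)$, with $W$ Hermitian and $\|W(x)\|\le w$. Then
$P_{\alpha\beta}(z)=\int e^{-izt}d\mu(t)$, where $\mu$ is a sum of point masses
at $t=(\lambda_j-\lambda_k)L$ and a density on $[-T,T]$. The masses and the
density are bounded in terms of $w$, $L$ and the $\lambda_k$. The mass at $t=T$
is
\begin{equation}\label{atom}
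A_{\alpha\beta}=U_{\beta h}U^*_{\alpha h}U^*_{\beta l}U_{\alpha l}\,
e^{-i\Theta},\qquad \Theta=\int_0^L(W_{hh}-W_{ll})\,dx ,
\end{equation}
with $W$ written in the mass basis.
\end{lemma}

\begin{proof}
In the mass basis, write the convergent Dyson series in the off-diagonal part
of $W$. A term of order $r\ge1$ visits states $k_0,\dots,k_r$ with
$k_i\ne k_{i-1}$, and jumps at $0<x_1<\dots<x_r<L$. Its integrand is a
$z$-independent factor of modulus at most $w^r$, times $e^{-izt}$, where
\[
t=\sum_{i=0}^r\lambda_{k_i}(x_{i+1}-x_i),\qquad x_0=0,\quad x_{r+1}=L .
\]
Now $|\partial t/\partial x_1|=|\lambda_{k_0}-\lambda_{k_1}|\ge g$, where $g$ is
the smallest splitting. Replace $x_1$ by $t$ and integrate over
$x_2<\dots<x_r$. This gives a density in $t$ bounded by
$w^rL^{r-1}/[g\,(r-1)!]$. There are $2^r$ sequences starting from a given
$k_0$, so all orders together contribute at most $(2w/g)e^{2wL}$. Thus
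\[
S_{\beta\alpha}(z)=\sum_kU_{\beta k}U^*_{\alpha k}\,
e^{-iz\lambda_kL-i\int W_{kk}dx}
+\int_{\lambda_lL}^{\lambda_hL}s(t)e^{-izt}dt
\]
with $s$ uniformly bounded. In the squared modulus, every term containing $s$
has a bounded density. Among the other terms, only the pair $(h,l)$ has
frequency $T$.
\end{proof}

\subsection{What does a finite energy window give?}

In this subsection rescale $z$ so that $T=1$. Write
$P_{\alpha\beta}(z)=\sum_kc_kz^k$, and let $d$ be the least integer with
$d!\ge\sqrt N$. By Stirling's formula $d\sim\log N/(2\log\log N)$. I first
extrapolate to $z=0$ with polynomials, as in \cite{extrap}. I then isolate the
line at $t=1$ with the classical Jackson kernel.\footnote{Polynomial
approximation gives the same rate $r_N$ in a different statistical problem
\cite{CL}.}

\begin{lemma}\label{est}
For $\alpha=e,\mu$ and every $\beta$, there are estimators with
\begin{equation}\label{esterr}
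\max_{k\le d}\Ex|\hat c_k-c_k|\le C^dN^{-1/2},\qquad
\Ex|\hat A_{\alpha\beta}-A_{\alpha\beta}|\le C\,r_N .
\end{equation}
\end{lemma}

\begin{proof}
Any polynomial $v=\sum_kv_kz^k$ of degree at most $d$ satisfies
\begin{equation}\label{coef}
\sum_k|v_k|\le C^d\|v\|_{L^2(f)} .
\end{equation}
To see this, expand $v$ in the orthonormal Legendre polynomials of the interval
where $f$ is bounded below. Their coefficient sums grow at most geometrically,
by the three-term recurrence.

Hence there is a polynomial $w_k=\sum_{j\le d}w_{kj}z^j$ such that
$\int w_kvf\,dz=v_k$ for all such $v$, and $\|w_k\|_{L^2(f)}\le C^d$. Applying
(\ref{coef}) to $w_k$ gives $\sum_j|w_{kj}|\le C^{2d}$. Let $\hat c_k$ be the
average, over the events of beam $\alpha$, of
\[
{\bf 1}\{\mbox{final flavor}=\beta\}\ \sum_{j\le d}w_{kj}\,
\frac{(z')^j}{\Ex\,\zeta^j} .
\]
This quantity is bounded by $C^d$ with a larger $C$, so the standard deviation
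of $\hat c_k$ is at most $C^dN^{-1/2}$. Its mean is
$\int w_kP_{\alpha\beta}f\,dz$. By Lemma~\ref{lines}, $P_{\alpha\beta}$ differs
on $[-Z,Z]$ from its Taylor polynomial of degree $d$ by at most
$CZ^{d+1}/(d+1)!$. The bias is therefore at most $C^d/d!\le C^dN^{-1/2}$. This
proves the first bound.

For the second, take $q=\lfloor d/4\rfloor+1$ and define
\[
p(\cos\vartheta)=\left[\frac{\sin(q\vartheta/2)}{q\sin(\vartheta/2)}\right]^4 .
\]
This is a polynomial $\sum_kp_kt^k$ of degree $m=2(q-1)\le d/2$. It satisfies
$p(1)=1$ and $0\le p(\cos\vartheta)\le\min\{1,(\pi/q\vartheta)^4\}$ for
$0<\vartheta\le\pi$. Using $\sin\vartheta\le\vartheta$ gives
$\int_{-1}^1p\,dt\le\pi^2/q^2$. The other point masses of $\mu$ lie at a fixed
distance from $t=1$, where $p=O(q^{-4})$. Hence
\begin{equation}\label{bias}
\Big|\int p\,d\mu-A_{\alpha\beta}\Big|\le C/q^2\le C\,r_N .
\end{equation}
Since $\int t^kd\mu=i^kk!\,c_k$, I set
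$\hat A_{\alpha\beta}=\sum_{k\le m}p_k\,i^kk!\,\hat c_k$.

It remains to bound the error that this inherits from the $\hat c_k$. The
function $p$ is the square of a normalized Fej\'er kernel. It is therefore a
convex combination of Chebyshev polynomials of degree at most $m$, and
$\sum_k|p_k|\le3^m$. Also $m!\le\sqrt{d!}\le\sqrt d\,N^{1/4}$. The inherited
error is thus at most $C^dN^{-1/4}=N^{-1/4+o(1)}$, which is $o(r_N)$.
\end{proof}

\subsection{Reading off the density and the Jarlskog invariant}

By (\ref{atom}), $A_{\mu\mu}=a\,e^{-i\Theta}$ with
$a=|U_{\mu h}U_{\mu l}|^2\ge5^{-4}$. The unknown $\delta$ and $\theta_{23}$
affect the positive prefactor $a$, but contribute no further phase. Put
$\hat\omega=\hat A_{\mu\mu}/|\hat A_{\mu\mu}|$, or $\hat\omega=1$ if
$\hat A_{\mu\mu}=0$. Then
\begin{equation}\label{phase}
\Ex|\hat\omega-e^{-i\Theta}|\le\frac2a\,\Ex|\hat A_{\mu\mu}-A_{\mu\mu}|
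\le C\,r_N .
\end{equation}

For $\varepsilon=0$ we have $\Theta=\gamma\bar V$ with $\gamma=(u_h-u_l)L$.
Choose $\hat V\in[V_0-K,V_0+K]$ so that $e^{-i\gamma\hat V}$ is nearest to
$\hat\omega$. Since $|\gamma|K<\pi$,
\[
\frac{\sin(|\gamma|K)}{K}\,|\hat V-\bar V|
\le|e^{-i\gamma\hat V}-e^{-i\gamma\bar V}|\le2\,|\hat\omega-e^{-i\Theta}| .
\]
This proves the upper bound in (a), using the $\nu_\mu$ survival spectrum alone.

For any $\varepsilon$, (\ref{atom}) gives $\im(A_{e\mu}e^{i\Theta})=\pm J$,
with a sign fixed by the ordering. By (\ref{esterr}) and (\ref{phase}),
$\hat J=\pm\im(\hat A_{e\mu}\hat\omega^*)$ has mean error at most $Cr_N$. This
proves the upper bound in (b). The estimator needs only muon detection and does
not use the value of $\varepsilon$. It works for every bounded Hermitian
potential $W(x)$.

\section{Could another experiment do better?}

A thin sheet of standard matter at the source or the detector only rephases
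$\nu_e$. It changes $\bar V$ and no probability. The bound on $V$ forbids such a
sheet, but a suitable stack of $n-1$ layers imitates a sheet of strength
$KL/n^2$ with an error of order $(C/n)^n$.

\subsection{Two layered earths}

For $n\ge2$, divide the path into layers of thickness
\[
\ell_j=\ell\sin\frac{j\pi}{n},\qquad \ell=L\tan\frac{\pi}{2n},\qquad
j=1,\dots,n-1 .
\]
They fill the path because $\sum_j\sin(j\pi/n)=\cot(\pi/2n)$. In layer $j$ put
\begin{equation}\label{pair}
V_\pm=V_0\pm(-1)^{j-1}\frac{\kappa}{\ell_j},\qquad
\kappa=K\ell_1=2KL\sin^2\frac{\pi}{2n} .
\end{equation}
Both profiles satisfy $|V_\pm-V_0|\le K$. Let $S_\pm$ be their evolution
matrices, and let $H_0=zM+V_0Y$.

\begin{lemma}\label{closure}
Let $\Lambda>0$ bound the difference between the largest and smallest
eigenvalues of $H_0$, and set $\xi=\Lambda L/[2\cos(\pi/2n)]$. If $n\ge\xi$,
then for every real $\kappa$
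\begin{equation}\label{close}
\big\|S_--e^{i(-1)^n\kappa Y}S_+\,e^{i\kappa Y}\big\|
\le\eta_n\equiv8\left(\frac{e\,\xi}{2n}\right)^n .
\end{equation}
\end{lemma}

The Chebyshev spacing and the use of an angle variable are borrowed from Uhrig's
dynamical decoupling and its universality proofs \cite{UDD}. That scheme uses
instantaneous pulses throughout. Here the control must be bounded, and the
kicks may appear only at the two ends.

\begin{proof}
Join the two paths into a closed loop, and embed the loop in a family:
\[
G_j(\theta)=\exp\Big\{-i\Big[\ell\sin\Big(\theta+\frac{j\pi}{n}\Big)H_0
+(-1)^{j-1}\kappa Y\Big]\Big\},\qquad
Q(\theta)=G_{2n-1}\cdots G_1G_0 .
\]
At $\theta=0$ we have $G_0=e^{i\kappa Y}$ and $G_n=e^{i(-1)^n\kappa Y}$. For
$1\le j\le n-1$, $G_j$ is the propagator of layer $j$ of $V_+$, and $G_{2n-j}$
is the inverse of the propagator of layer $j$ of $V_-$. Therefore
\[
Q(0)=S_-^{-1}\,e^{i(-1)^n\kappa Y}S_+\,e^{i\kappa Y},
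\]
and the left side of (\ref{close}) equals $\|Q(0)-1\|$.

Consider the entire function $D(\theta)=\tr[2-Q(\theta)-Q(\theta)^{-1}]$. For
real $\theta$, $Q$ is unitary and $D$ is the squared Frobenius norm of $Q-1$.
Since $G_j(\theta+2\pi/n)=G_{j+2}(\theta)$ and $G_{j+2n}=G_j$, cyclicity of the
trace shows that $D$ has period $2\pi/n$.

For two values of $\theta$ the loop retraces itself. At $\theta=\pi/2n$ we have
$G_{2n-1-j}=G_j^{-1}$, so $Q=1$. At $\theta=-\pi/2n$ we have
$G_{2n+1-j}=G_j^{-1}$, so $G_0QG_0^{-1}=G_{2n}\cdots G_1=1$. By periodicity,
$D$ vanishes at every zero of $\cos n\theta$. These zeros are at least double,
because $D\ge0$ on the real axis. Hence $D(\theta)/\cos^2n\theta$ is entire and
periodic.

Next I bound $D$ on the lines $|\im\theta|=s$. The $2n$ sines sum to zero, so
adding a multiple of the identity to $H_0$ leaves $Q$ unchanged. We may thus
take $\|H_0\|\le\Lambda/2$. The inequality
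$\|e^B\|\le e^{\|B+B^\dagger\|/2}$ gives
\[
\log\|Q^{\pm1}\|\le\frac{\Lambda\ell}{2}\sinh s
\sum_{j=0}^{2n-1}\Big|\cos\Big(\re\theta+\frac{j\pi}{n}\Big)\Big|
\le\frac{\Lambda\ell\sinh s}{\sin(\pi/2n)}=2\xi\sinh s .
\]
So $|D|\le12\,e^{2\xi\sinh s}$ on these lines, while
$|\cos n\theta|\ge\sinh ns$. The maximum principle yields
\begin{equation}\label{maxp}
\|Q(0)-1\|\le\sqrt{D(0)}\le\frac{\sqrt{12}\;e^{\xi\sinh s}}{\sinh ns} .
\end{equation}
Choose $e^s=2n/\xi\ge2$. Then $\xi\sinh s\le n$ and
$\sinh ns\ge\frac{15}{32}e^{ns}$. Since $32\sqrt{12}/15<8$, this is
(\ref{close}).
\end{proof}

\subsection{The limit on the mean density}

I use Le Cam's two-point argument \cite{Tsy}. Suppose that, for every beam
setting, the flavor probabilities of two models are $|\psi_\beta|^2$ and
$|\psi'_\beta|^2$, for unit vectors with $\|\psi-\psi'\|\le\eta\le1$. The
affinity of one event is then
$\sum_\beta|\psi_\beta\psi'_\beta|\ge1-\eta^2/2$. Conditioning successively on
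earlier events shows that the affinity of $N$ events is at least
$(1-\eta^2/2)^N$, also for adaptive settings. The total variation distance
between the two laws of the data therefore satisfies
\begin{equation}\label{TV}
{\rm TV}\le\sqrt{1-(1-\eta^2/2)^{2N}}\le\eta\sqrt N .
\end{equation}
Smearing cannot increase it. If a quantity takes the values $X$ and $X'$ in the
two models, the two mean errors of any estimator sum to at least
$|X-X'|(1-{\rm TV})$. Consequently
\begin{equation}\label{lecam}
R_N(X)\ge\tfrac14|X-X'|\qquad\mbox{whenever }\ \eta\sqrt N\le\tfrac12 .
\end{equation}

Now take $\varepsilon=0$ and $n$ even. The profiles (\ref{pair}) are symmetric,
and their means differ by $2\kappa/L=4K\sin^2(\pi/2n)$. The factors
$e^{i\kappa Y}$ are flavor diagonal and change no probability.
Lemma~\ref{closure} applies to all $|z|\le Z$ with
$\Lambda=Z(\lambda_h-\lambda_l)+V_0$. This gives the explicit bound
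\begin{equation}\label{explicit}
R_N(\bar V)\ge K\sin^2\frac{\pi}{2n}\qquad
\mbox{for every even $n\ge\xi$ with }\
16\sqrt N\Big(\frac{e\,\xi}{2n}\Big)^n\le1 .
\end{equation}
For large $N$ one may take $n\sim\log N/\log\log N$. This completes the proof
of (a).

The construction already matters at the precision of the published forecasts.
Take the setting of \cite{MU}: $L=7500$ km, a density of 4.3 g/cm$^3$,
$Y_e=1/2$, $E\ge5$ GeV and $\lambda_h-\lambda_l=2.5\times10^{-3}$ eV$^2$. Then
$\Lambda L\simeq9.5+6.2<16$. Choose $n=22$ and $K=V_0/4$. The density departs
from its reference value by 25\% in the two outer layers, each 76 km long, and
by 3.6\% in the central layer. The formulas above give
\[
(\bar V_+-\bar V_-)/V_0=0.51\%,\qquad \eta_{22}<1.6\times10^{-6} .
\]
The difference of the means exceeds both $1\sigma$ errors quoted in Section 1.
Yet with $10^9$ events and a perfect detector, the total variation distance is
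below 0.06. Those forecasts remain valid for the shapes they assume, but the
data cannot verify the assumption.

\subsection{Does it help that density increases with depth?}

One may object that the profiles (\ref{pair}) zigzag. Let me therefore admit
only profiles that are symmetric and non-decreasing toward the midpoint. Under
the assumptions of (a), the rate is still logarithmic:
\begin{equation}\label{mono}
c\,r_N^2\le R_N(\bar V)\le C\,r_N .
\end{equation}

The upper bound is inherited from (a). For the lower bound take $n$ even,
replace $K$ in (\ref{pair}) by $K'=\frac14K\sin^2(\pi/n)$, and add
$\frac12K\sin^2(j\pi/n)$ to both profiles in layer $j$. For $1\le j<n/2$, the
added term rises from layer $j$ to layer $j+1$ by
\[
\frac K2\,\sin\frac\pi n\,\sin\frac{(2j+1)\pi}{n}\ge2K' .
\]
Both profiles are thus monotone on each half and within $K$ of $V_0$. Their
means differ by $4K'\sin^2(\pi/2n)\ge c/n^4$.

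In the proof of Lemma~\ref{closure}, replace $H_0$ in $G_j$ by
$H_0+\frac12K\sin^2(\theta+j\pi/n)\,Y$. The formula for $Q(0)$, the periodicity
and both retracing identities are unchanged. Since $2n\ell\le4L$, the growth
bound becomes $\log\|Q^{\pm1}\|\le Ce^{3s}$. Taking $e^{3s}=n$ in the maximum
principle gives $\|Q(0)-1\|\le(C/n)^{n/3}$. Then (\ref{lecam}) with
$n\sim2\log N/\log\log N$ proves (\ref{mono}).

\section{Is CP violation more robust than the density?}

\subsection{With a non-standard interaction}

Let $\varepsilon\ne0$, take $n$ odd, and let $M$ be real with
$|U_{\mu k}|>1/5$. Since $M$ and $Y$ are real, this model conserves CP. Put
$M'=e^{-i\kappa Y}Me^{i\kappa Y}$. Conjugation by $e^{-i\kappa Y}$ leaves the
matter term unchanged, so Lemma~\ref{closure}, with $\Lambda$ chosen to cover
all $|z|\le Z$, says that
\begin{equation}\label{fake}
\big\|S[M,V_-]-S[M',V_+]\big\|\le\eta_n .
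\end{equation}
This holds for neutrinos and antineutrinos together. The matrix $M'$ has the
same $\lambda_k$ and $u_k$ as $M$, and is admissible for small $\kappa$.

To compute its Jarlskog invariant, write $b=(M_{\mu e},M_{\tau e})^T$ and let
$F$ be the $\mu$--$\tau$ block of $M$. The rephasing of $\nu_e$ cancels in $J$.
With $\chi=\varepsilon\kappa$, the remaining changes are, to first order,
\[
M_{e\mu}\to b_\mu+i\chi b_\tau,\qquad
M_{\mu\tau}\to F_{\mu\tau}-i\chi(F_{\tau\tau}-F_{\mu\mu}),\qquad
M_{\tau e}\to b_\tau-i\chi b_\mu .
\]
The imaginary part of their product is
$\chi\,[b_\tau(Fb)_\mu-b_\mu(Fb)_\tau]+O(\chi^2)$. The bracket equals
$-\det(\nu_e,M\nu_e,M^2\nu_e)$, where $\nu_e=(1,0,0)^T$. In the mass basis this
is $\pm U_{e1}U_{e2}U_{e3}$ times the Vandermonde determinant of the
$\lambda_k$. Hence
\begin{equation}\label{Jp}
|J(M')|=|\chi|\sqrt{u_1u_2u_3}+O(\chi^2) .
\end{equation}
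Since $\kappa\ge c/n^2$, (\ref{lecam}) with $n\sim\log N/\log\log N$ gives
$R_N(J)\ge c\,r_N$. This completes the proof of (b).

One of the two models in (\ref{fake}) conserves CP exactly. Thus $r_N$ is also
the order of the smallest $|J|$ whose discovery can be guaranteed for all
profiles.

\subsection{With standard interactions}

For $\varepsilon=0$ the boundary kicks do not change $J$, and a much better rate
is possible. Lipari \cite{Lipari} found, for constant density, that the
$E^{-2}$ term of the appearance probability and its T-odd $E^{-3}$ term share
one matter factor. The same is true for any profile. Define
\[
\varphi(x)=\int_0^xV\,dx',\qquad I=\int_0^Le^{i\varphi(x)}dx .
\]
For small real $z$, the interaction picture gives
$S=e^{-i\varphi(L)Y}e^{-i\Omega}$, with $\Omega$ Hermitian and
$\Omega=z\int e^{i\varphi Y}Me^{-i\varphi Y}dx+O(z^2)$. To leading order,
\[
\Omega_{e\mu}=zIM_{e\mu},\qquad \Omega_{\mu\tau}=zLM_{\mu\tau},\qquad
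\Omega_{\tau e}=zI^*M_{\tau e} .
\]
Expanding the exponential,
$P_{e\mu}=|\Omega_{e\mu}|^2+\im(\Omega_{e\mu}\Omega_{\mu\tau}\Omega_{\tau e})
+O(z^4)$. In $P_{\mu e}$ the second term has the opposite sign. Therefore
\begin{align}
P_{e\mu}-P_{\mu e}&=2z^3L\,|I|^2\,J\,
\Delta m^2_{21}\Delta m^2_{31}\Delta m^2_{32}+O(z^4),\label{Todd}\\
1-P_{ee}&=z^2|I|^2\Big[\sum_ku_k\lambda_k^2
-\Big(\sum_ku_k\lambda_k\Big)^2\Big]+O(z^3).\label{surv}
\end{align}
The bracket is known and positive. These are exact Taylor coefficients, so
Lemma~\ref{est} estimates $|I|^2J$ and $|I|^2$ with mean error at most
$C^dN^{-1/2}$. The beam need not reach high energy.

Since $|\varphi(x)-\varphi(L/2)|\le(V_0+K)L/2<\pi/2$, we have
$|I|\ge I_0\equiv L\cos[(V_0+K)L/2]>0$. Divide the estimate of $|I|^2J$ by the
larger of $I_0^2$ and the estimate of $|I|^2$. The mean error in $J$ is at most
$C^dN^{-1/2}\le N^{-1/2+C/\log\log N}$.

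For the lower bound keep $V$ fixed, and apply to a real $M$ the $\mu$--$\tau$
rotation used in (\ref{Jp}), now with a free angle $\chi$. The evolution matrix
changes by at most $ZL\|M-M'\|\le C|\chi|$. Taking $\chi=cN^{-1/2}$ in
(\ref{lecam}) completes the proof of (c).

Let me add a remark on the 5\% shift mentioned in Section 1. At high energy the
beam measures $|I|$, not $\bar V$. Suppose that $V$ is symmetric and
non-decreasing toward the midpoint, and that $\bar VL\le2\pi$. Then
$\bar V|x-L/2|\le|\varphi(x)-\varphi(L/2)|\le\pi$, and so
\[
e^{-i\varphi(L/2)}I=\int_0^L\cos[\varphi(x)-\varphi(L/2)]\,dx
\le\frac{2}{\bar V}\sin\frac{\bar VL}{2} .
\]
Because $\sin y/y$ decreases on $[0,\pi]$, a positive constant potential that
reproduces this real amplitude is at least $\bar V$. This agrees with the sign
of the shift, and with its qualitative explanation, in \cite{GW}.

\section{Conclusion}

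The {\em in situ} measurement proposed in \cite{Minakata} extends from constant
density to arbitrary bounded profiles, uniformly in $\delta$ and on the
trajectory used for the CP search. Its optimal rate is then
$(\log\log N/\log N)^2$. The two uncertainties considered in \cite{Minakata}
have very different consequences for CP violation. An unknown density alone
leaves the exponent $1/2$ intact, under the condition in (c). An unknown density
together with any nonzero real $\mu$--$\tau$ interaction makes the optimal rate
logarithmic.

These statements have limits. The upper bounds assume known spectra and no
backgrounds, and their constants are large. They establish rates and are not
forecasts for a facility. The lower bound (\ref{explicit}) is explicit at finite
$N$, whereas the effect in (b) is proportional to $\varepsilon$ and is
numerically small for small $\varepsilon$. I have not closed the gap between
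the two powers in (\ref{mono}). Nor have I determined whether the rate in (c)
can be reached with a conventional $\nu_\mu$ beam alone.

\end{document}
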